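\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\findim}{fin.dim}
\DeclareMathOperator{\gordim}{gor.dim}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\domdim}{dom.dim}
\DeclareMathOperator{\fidim}{\varphi\,dim}
\DeclareMathOperator{\pdim}{p.dim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\soc}{soc}
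\newcommand{\eps}{\bm{\varepsilon}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}

\begin{document}

\title[Syzygy Filtered Algebras via Gustafson's Function]
{Syzygy Filtered Algebras via Gustafson's Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a cyclic Nakayama algebra $\Lambda$, Sen attached the syzygy filtered
algebra $\eps(\Lambda)$. He showed that this construction lowers the global,
finitistic, Gorenstein, dominant and $\varphi$-dimensions by two, that the
finitistic and $\varphi$-dimensions of $\Lambda$ are left-right symmetric, and
that these two dimensions differ by at most one.

We give a short self-contained proof of all these statements and of the
accompanying upper bounds. The algebra $\Lambda$ is determined by a monotone map
of the integers. Passing to $\eps(\Lambda)$ restricts this map to its image, and
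passing to $\Lambda^{\op}$ replaces it by its adjoint. No filtrations or
equivalences of categories are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The finitistic dimension of an artin algebra $A$ is the supremum of the finite
projective dimensions of finitely generated $A$-modules. It was long conjectured
to be finite, and a counterexample was announced only recently \cite{OAI}. In
proving finiteness for representation dimension at most three, K.~Igusa and
G.~Todorov \cite{IT} assigned to each module $M$ an integer $\varphi(M)$, which
equals the projective dimension of $M$ whenever that is finite. The supremum of
these integers is the $\varphi$-dimension $\fidim A$.

For Nakayama algebras both invariants are finite, and one can ask how exactly
they are related. E.~Sen showed in \cite{Sen18} that a cyclic Nakayama algebra
$\Lambda$ of infinite global dimension has even $\varphi$-dimension. In
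\cite{Sen19} he introduced the \emph{syzygy filtered algebra} $\eps(\Lambda)$
and obtained the following theorem, of which we give a simpler proof. We write
$\findim$, $\gldim$, $\gordim$ and $\domdim$ for the finitistic, global,
Gorenstein and dominant dimensions.

\begin{customthm}{A}[Sen]\label{thmA}
The following hold for every cyclic Nakayama algebra $\Lambda$.
\begin{enumerate}[label=\roman*)]
\item\label{Aself} $\Lambda\cong\eps(\Lambda)$ exactly when $\Lambda$ is
selfinjective.
\item\label{Aphi} If $\fidim\Lambda\geq2$, then
$\fidim\Lambda=\fidim\eps(\Lambda)+2$.
\item\label{Afin} If $\findim\Lambda\geq2$, then
$\findim\Lambda=\findim\eps(\Lambda)+2$.
\item\label{Agl} If $\gldim\Lambda\geq2$, then
$\gldim\Lambda=\gldim\eps(\Lambda)+2$.
\item\label{Agor} If $\Lambda$ is Gorenstein, so is $\eps(\Lambda)$. If in
addition $\gordim\Lambda\geq2$, then $\gordim\Lambda=\gordim\eps(\Lambda)+2$.
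\item\label{Adom} If $\domdim\Lambda\geq3$, then
$\domdim\Lambda=\domdim\eps(\Lambda)+2$.
\item\label{Afinop} $\findim\Lambda=\findim\Lambda^{\op}$.
\item\label{Aphiop} $\fidim\Lambda=\fidim\Lambda^{\op}$.
\item\label{Adiff} $\fidim\Lambda-\findim\Lambda\leq1$.
\end{enumerate}
\end{customthm}

In \cite{Sen19} the global dimension is assumed to be infinite in \ref{Aphi} and
\ref{Afin}, and finite in \ref{Agl}. We do not need to separate these cases. The
other three theorems stated in the introduction of \cite{Sen19} then take a few
lines each. The first is a common upper bound.

\begin{customthm}{B}[Sen]\label{thmB}
Let $\Lambda$ be a non-selfinjective cyclic Nakayama algebra with $r$
irredundant relations. Then $\fidim\Lambda$, $\findim\Lambda$ and
$\domdim\Lambda$ are at most $2r$, and so is $\gordim\Lambda$ when $\Lambda$ is
Gorenstein.
\end{customthm}

The last two concern the iterates $\eps^k(\Lambda)$, where
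$\eps^0(\Lambda)=\Lambda$. We count the ground field as a linear Nakayama
algebra.

\begin{customthm}{C}[Sen]\label{thmC}
Let $\Lambda$ be a cyclic Nakayama algebra.
\begin{enumerate}[label=\roman*)]
\item If $\gldim\Lambda=\infty$ and $\Lambda$ is not selfinjective, then for
some $k\geq0$ the algebra $\eps^{k+1}(\Lambda)$ is selfinjective while
$\eps^k(\Lambda)$ is not.
\item If $\gldim\Lambda<\infty$, then for some $m\geq1$ the algebras
$\eps^k(\Lambda)$ with $k<m$ are cyclic, and $\eps^m(\Lambda)$ is a product of
linear Nakayama algebras.
\end{enumerate}
\end{customthm}

\begin{customthm}{D}[Sen]\label{thmD}
In the second case of Theorem \ref{thmC}, let $r_{m-1}$ be the number of
irredundant relations of $\eps^{m-1}(\Lambda)$ and $C$ the number of connected
components of $\eps^m(\Lambda)$. Then $\gldim\Lambda\leq2m+r_{m-1}-C$.
\end{customthm}

Here is the idea. If $(c_x)$ is the Kupisch series of $\Lambda$, put
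$f(x)=x+c_x$. Indecomposable modules are intervals $[a,b)$, and the second
syzygy applies $f$ to both endpoints. The algebra $\eps(\Lambda)$ is described
by the \emph{same} map $f$ on the smaller set $f(\ZZ)$, so the projective
resolutions of the two algebras are governed by the same formula. Injective
modules and the opposite algebra are described by the adjoint of $f$, and one
formula computes the adjoint of the restricted map.

Section \ref{sec2} sets up this description. Section \ref{sec3} treats the
homological dimensions in turn and completes the proofs of Theorems \ref{thmA}
and \ref{thmB}. Section \ref{sec4} proves Theorems \ref{thmC} and \ref{thmD}. We
assume only the classification of indecomposable modules over Nakayama algebras
\cite{ARS} and elementary homological algebra.

\subsection{Earlier work}
The construction $\eps$ and the plan of reducing dimensions by two are Sen's.
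His proof builds a set of base modules, identifies the category of modules
filtered by them with the module category of $\eps(\Lambda)$, and draws on
\cite{Sen18}. We neither use nor reprove these categorical results. The
criterion in Lemma \ref{lemsmall}(2) is also his, in different notation
\cite{Sen19,Sen20}. The dominant dimension bound in Theorem \ref{thmB} is due to
Marczinzik \cite{Mar}, and Theorem \ref{thmD} refines a bound of Madsen and
Marczinzik \cite{MM}.

The map $f$ and its use in computing syzygies go back to Gustafson \cite{Gus}.
For the interval notation and the companion map for injective modules, see
\cite{Mar,KKM,HSZ}. Restricting such a map to a subset, namely its set of cyclic
vertices, is a device also found in \cite{Xing}.

The closest works are those of Ringel and Shen. Ringel \cite{Rin} reproved
Theorem \ref{thmA}\,\ref{Afinop} by means of the delooping level and Madsen's
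results on modules of odd and even projective dimension. His appendices study
the two monotone maps of $\ZZ$, show that the number $d$ of Section
\ref{subhigher} is left-right symmetric, and give an account of Sen's
construction. Shen \cite{She25,She26} extended $\eps$ to non-cyclic algebras,
related it to the resolution quiver, and described its injective modules inside
the filtration category. Our contribution is the proof, in which Propositions
\ref{proppairs} and \ref{propadjoint} take the place of the filtration category
throughout. We claim no priority for the individual facts.

\section{Syzygy Filtered Algebras}\label{sec2}

As in \cite{Sen19}, Nakayama algebras are bound quiver algebras over a field
$\KK$. Modules are finitely generated right modules. We write $fx$ for $f(x)$
and use the convention $\infty\pm2=\infty$.

\subsection{Nakayama algebras via monotone maps}
Fix an integer $N\geq1$.

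\begin{definition}
A \emph{Kupisch system} $(X,f)$ consists of a nonempty set $X\subseteq\ZZ$ with
$X+N=X$ and an order preserving map $f\colon X\to X$ such that $fx>x$ and
$f(x+N)=fx+N$ for all $x\in X$. We write $|X|$ for the number of residues of $X$
modulo $N$, and $x^+$ for the successor of $x$ in $X$.
\end{definition}

Take the oriented cycle whose vertices are the residues of $X$, with arrows
$x\to x^+$. Let $A(X,f)$ be its path algebra modulo the paths
$x\to x^+\to\cdots\to fx$. As $f$ is monotone, this algebra has as a basis the
paths
\begin{equation}\label{eqbasis}
p_{a,b}=p_{a+N,b+N}\qquad(a,b\in X,\ \ a\leq b<fa).
\end{equation}
The product $p_{a,b}\,p_{b,c}$ is $p_{a,c}$ if $c<fa$, and zero otherwise.

If $fx\neq x^+$ for all $x$, then $A(X,f)$ is a cyclic Nakayama algebra of rank
$|X|$. Otherwise some arrows vanish, and $A(X,f)$ is a product of linear
Nakayama algebras, so its global dimension is finite. Every cyclic Nakayama
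algebra occurs: if its Kupisch series is $(c_1,\dots,c_N)$, extended
periodically, take $X=\ZZ$ and $fx=x+c_x$. In the cyclic case the relation
starting at $x$ is redundant exactly when $fx=f(x^+)$, so the number of
irredundant relations is
\begin{equation}\label{eqr}
r=|fX|.
\end{equation}
From now on $A=A(X,f)$, cyclic or not.

\subsection{Modules and syzygies}
A \emph{pair} of $A$ is an element $(a,b)\in X^2$ with $a\leq b\leq fa$. We
identify $(a,b)$ with $(a+N,b+N)$. Let $P(a)=p_{a,a}A$, with top $S_a$, and let
$M(a,b)$ be the quotient of $P(a)$ with composition factors $S_x$, $a\leq x<b$.
Thus $M(a,a)=0$ and $M(a,fa)=P(a)$. The pairs with $a<b$ correspond bijectively
to the indecomposable modules. Call a pair \emph{proper} if $a<b<fa$, that is, if
its module is not projective.

Define a map from pairs to pairs by
\[
T(a,b)=(b,fa).
\]
It sends improper pairs to improper pairs. For $a<b$, the projective cover
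$P(a)\to M(a,b)$ has kernel $M(b,fa)$. So, for a pair $p$, and with $\pdim0=0$,
\begin{equation}\label{eqpd}
\pdim M(p)=\inf\{t\geq0\mid T^tp\text{ is improper}\}.
\end{equation}
If $M(p)\neq0$ and $t\leq\pdim M(p)$, the term of degree $t$ in the minimal
projective resolution of $M(p)$ is $P(x)$, where $x$ is the first entry of
$T^tp$.

\subsection{The adjoint map}
For $y\in X$ put $gy=\min\{x\in X\mid y\leq fx\}$, so that
\begin{equation}\label{eqadj}
gy\leq x\iff y\leq fx.
\end{equation}
The \emph{adjoint} $g$ is monotone, commutes with adding $N$, and satisfies
$gy<y$. By \eqref{eqadj},
\begin{itemize}
\item $fgy$ is the least element of $fX$ which is $\geq y$;
\item $gfx$ is the least element of the fibre of $f$ containing $x$.
\end{itemize}
Hence $fgf=f$ and $gfg=g$. It follows that $f\colon gX\to fX$ and
$g\colon fX\to gX$ are mutually inverse order isomorphisms, that $|gX|=|fX|$,
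and that $gX$ consists of the least elements of the fibres of $f$.

The condition for $(a,b)$ to be a pair can be written $gb\leq a\leq b$. The
indecomposable injectives are the longest indecomposables with a given socle, so
they are the modules $I(b)=M(gb,b)$ for $b\in X$. (The socle of $I(b)$ lies at
the predecessor of $b$.) Comparing with $P(a)=M(a,fa)$ gives
\begin{equation}\label{eqpi}
I(b)\text{ is projective}\iff b\in fX,\qquad
P(a)\text{ is injective}\iff a\in gX.
\end{equation}

Let $X^{\op}$ be $X$ with the reverse order; changing signs makes it a subset of
$\ZZ$ again. Then $(X^{\op},g)$ is a Kupisch system, and its adjoint is $f$. By
\eqref{eqadj}, $a\leq b<fa$ is equivalent to $b^+\geq a^+>g(b^+)$. Therefore
$p_{a,b}\mapsto p_{b^+,a^+}$ identifies
\begin{equation}\label{eqop}
A^{\op}=A(X^{\op},g).
\end{equation}

\subsection{The syzygy filtered algebra and its modules}
For cyclic $A$, Sen defines $\eps(A)$ as the endomorphism algebra of the direct
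sum of the projective covers of the distinct simple modules $\tau\soc P(a)$,
where $\tau$ is the Auslander--Reiten translation. Since $\tau S_x=S_{x^+}$, we
have $\tau\soc P(a)=S_{fa}$. Thus $\eps(A)=eAe$, where $e$ is the sum of the
distinct idempotents $p_{y,y}$ with $y\in fX$. A basis of $eAe$ is given by the
paths \eqref{eqbasis} with $a,b\in fX$. In other words,
\begin{equation}\label{eqeps}
\eps(A)=A(fX,f).
\end{equation}
When $A$ is not cyclic, we take \eqref{eqeps} as the definition. Every pair of
$\eps(A)$ is a pair of $A$, and both the map $T$ and the word ``proper'' have
the same meaning for the two algebras.

\begin{proposition}\label{proppairs}
The map $T^2$ sends the pairs of $A$ onto the pairs of $\eps(A)$.
\end{proposition}

\begin{proof}
The pair $T^2(a,b)=(fa,fb)$ has its entries in $fX$. Conversely, let $u,v\in fX$
with $u\leq v\leq fu$. Then $gu\leq gv\leq u=fgu$, so $(gu,gv)$ is a pair of
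$A$, and $T^2(gu,gv)=(u,v)$.
\end{proof}

\begin{proposition}\label{propadjoint}
The adjoint of the system $(fX,f)$ is the restriction $g'$ of $fg^2$ to $fX$.
Consequently:
\begin{enumerate}
\item for $v\in fX$, the pair of the injective $\eps(A)$-module $I'(v)=M(g'v,v)$
is the image under $T^2$ of the pair of the injective $A$-module $I(gv)$;
\item $\eps(A^{\op})\cong\eps(A)^{\op}$, by an isomorphism of Kupisch systems.
\end{enumerate}
\end{proposition}

\begin{proof}
For $v,y\in fX$ we have $v\leq fy\iff gv\leq y\iff fg(gv)\leq y$, which proves
the first assertion. For (1), $T^2(g^2v,gv)=(fg^2v,fgv)=(g'v,v)$. For (2), the
two systems are $((gX)^{\op},g)$ and $((fX)^{\op},g')$ by \eqref{eqop} and
\eqref{eqeps}. The order isomorphism $f\colon gX\to fX$ commutes with adding
$N$, and it carries $g$ to $g'$ because $g'fu=fg(gfu)=fgu$ for $u\in gX$.
\end{proof}

We can now prove Theorem \ref{thmA}\,\ref{Aself}.

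\begin{proposition}\label{propself}
$A$ is selfinjective $\iff fX=X\iff A\cong\eps(A)$.
\end{proposition}

\begin{proof}
The first equivalence follows from \eqref{eqpi}. If $fX=X$, then $\eps(A)=A$. If
not, $\eps(A)$ has smaller rank than $A$.
\end{proof}

\subsection{Higher syzygy filtered algebras}\label{subhigher}
Iterating \eqref{eqeps} gives $\eps^k(A)=A(f^kX,f)$. Let $d=d(A)$ be the least
$k\geq0$ for which $\eps^k(A)$ is selfinjective, that is, $f^kX=f^{k+1}X$. It
exists because ranks cannot decrease forever, and from
$|X|>|fX|>\dots>|f^dX|\geq1$ we get
\begin{equation}\label{eqd}
d\leq|fX|.
\end{equation}
Proposition \ref{propadjoint}(2) gives $\eps^k(A^{\op})\cong\eps^k(A)^{\op}$ for
all $k$. In particular $d(A^{\op})=d(A)$.

\begin{example}
For the Kupisch series $(5,5,6,6,6)$, taken from \cite{Sen19}, the map $f$ sends
$1,2,3,4,5$ to $6,7,9,10,11$. The residues of $f\ZZ$, $f^2\ZZ$ and $f^3\ZZ$ are
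$\{1,2,4,5\}$, $\{1,2,5\}$ and $\{1,2\}$, and $f^4\ZZ=f^3\ZZ$. So $d=3$.
Counting the elements of $f^k\ZZ$ in the intervals $[a,fa)$ gives the Kupisch
series $(4,4,5,5)$, $(3,3,4)$ and $(2,2)$ of the three syzygy filtered algebras.
\end{example}

\section{Homological Dimensions under the Construction}\label{sec3}

\subsection{The $\varphi$-dimension}
Let $K_0$ be the free abelian group on the indecomposable non-projective
$A$-modules, with projective modules counted as zero, and let $L$ be its
endomorphism induced by the syzygy. For a module $M$, let
$\langle\add M\rangle$ be the subgroup generated by the indecomposable summands
of $M$. Then $\varphi(M)$ is the least $t$ such that the rank of
$L^s\langle\add M\rangle$ is constant for $s\geq t$. Equivalently, $L$ is
injective on these groups for $s\geq t$. Injectivity passes to subgroups, so the
supremum $\fidim A$ is attained when $\langle\add M\rangle=K_0$. Since
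$\varphi(M)=\pdim M$ whenever $\pdim M$ is finite, we have
$\findim A\leq\fidim A$, and both equal $\gldim A$ when that is finite.

The proper pairs form a basis of $K_0$, and $L$ sends $p$ to $Tp$ if $Tp$ is
proper and to zero otherwise. Hence $L^tK_0$ has as a basis the set $W_t(A)$ of
proper pairs in the image of $T^t$. These finite sets decrease with $t$, and are
constant as soon as two consecutive ones agree. Therefore
\begin{equation}\label{eqphi}
\fidim A=\min\{t\geq0\mid W_t(A)=W_{t+1}(A)\}.
\end{equation}
Theorem \ref{thmA}\,\ref{Aphi} is contained in the following statement.

\begin{theorem}\label{thmphi}
$\fidim\eps(A)=\max\{\fidim A-2,0\}$.
\end{theorem}

\begin{proof}
By Proposition \ref{proppairs}, $W_t(\eps(A))=W_{t+2}(A)$ for all $t\geq0$.
Apply \eqref{eqphi}.
\end{proof}

\begin{lemma}\label{lemphi}
If $A$ is selfinjective, then $\fidim A=0$. If $A$ is cyclic and not
selfinjective, then $\fidim A\geq2$.
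\end{lemma}

\begin{proof}
In the first case $\eps(A)=A$, so $W_2(A)=W_0(A)$. In the second case $fX\neq X$,
so there are $b\in X\setminus fX$ and $a\in X$ with $b^+=fa$. As $A$ is cyclic,
$a<b$ and $b^+<fb$. Thus $T(a,b)=(b,b^+)$ is proper and lies in $W_1(A)$. It
does not lie in $W_2(A)$, because $b\notin fX$.
\end{proof}

\subsection{The finitistic and global dimensions}
Next come parts \ref{Afin} and \ref{Agl} of Theorem \ref{thmA}.

\begin{theorem}\label{thmfin}
We have
\begin{align*}
\findim\eps(A)&=\max\{\findim A-2,0\},\\
\gldim\eps(A)&=\max\{\gldim A-2,0\}.
\end{align*}
\end{theorem}

\begin{proof}
Formula \eqref{eqpd} holds for both algebras. Hence, for each pair $p$ of $A$,
\begin{equation}\label{eqshift}
\pdim_{\eps(A)}M(T^2p)=\max\{\pdim_AM(p)-2,0\}.
\end{equation}
By Proposition \ref{proppairs}, every indecomposable $\eps(A)$-module occurs on
the left. Take the supremum of the finite values, and then of all values.
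\end{proof}

\begin{lemma}\label{lemsmall}\leavevmode
\begin{enumerate}
\item $\findim A=0$ if and only if $A$ is selfinjective.
\item $\findim A\leq1$ if and only if $fX=gX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $A$ is selfinjective, then $\findim A\leq\fidim A=0$. Otherwise
$|gX|=|fX|<|X|$, so there are $a<b$ with $fa=fb$. Then $(a,b)$ is proper and
$T(a,b)=(b,fb)$ is not, so $\pdim M(a,b)=1$.

(2) Taking syzygies, we see that $\findim A\geq2$ if and only if some $M(a,b)$
has projective dimension exactly two. By \eqref{eqpd}, this means
\[
a<b<fa<fb=f^2a.
\]
If such $a,b$ exist, then $fa$ is not least in its fibre, so
$fa\in fX\setminus gX$. Conversely, if $fa\notin gX$, choose $b<fa$ with
$fb=f^2a$. Then $fa<fb$, which forces $a<b$, and the displayed condition holds.
So $\findim A\leq1$ if and only if $fX\subseteq gX$. As $|fX|=|gX|$, the
inclusion is an equality.
\end{proof}

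This gives Theorem \ref{thmA}\,\ref{Adiff}.

\begin{corollary}\label{cord}
With $d=d(A)$ we have
\[
2d-1\leq\findim A\leq\fidim A\leq2d.
\]
If $\gldim A=\infty$, then $\fidim A=2d$.
\end{corollary}

\begin{proof}
Since $\fidim\eps^d(A)=0$, Theorem \ref{thmphi} gives $\fidim A\leq2d$. This
settles the case $d=0$, so let $d\geq1$. The algebra $B=\eps^{d-1}(A)$ is not
selfinjective. Hence $\findim B\geq1$, and $\findim A\geq2d-1$ by Theorem
\ref{thmfin}. If $\gldim A=\infty$, then $\gldim B=\infty$, so $B$ is cyclic.
Then $\fidim B\geq2$ by Lemma \ref{lemphi}, and $\fidim A\geq2d$.
\end{proof}

\subsection{Left and right dimensions}
We turn to parts \ref{Afinop} and \ref{Aphiop} of Theorem \ref{thmA}.

\begin{theorem}\label{thmop}
$\findim A=\findim A^{\op}$ and $\fidim A=\fidim A^{\op}$.
\end{theorem}

\begin{proof}
Let $k\geq0$ and $i\in\{0,1\}$. By Theorem \ref{thmfin},
\[
\findim A\leq2k+i\iff\findim\eps^k(A)\leq i.
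\]
Both conditions in Lemma \ref{lemsmall} are unchanged on passing to the opposite
algebra, since this interchanges $f$ and $g$. As
$\eps^k(A)^{\op}\cong\eps^k(A^{\op})$, we get $\findim A\leq2k+i$ if and only if
$\findim A^{\op}\leq2k+i$. This proves the first equality.

The algebras $A$ and $A^{\op}$ have the same global dimension. If it is finite,
it equals both $\varphi$-dimensions. If it is infinite, these are
$2d(A)=2d(A^{\op})$ by Corollary \ref{cord}.
\end{proof}

\subsection{The Gorenstein dimension}
Following \cite{Sen19}, we call $A$ \emph{Gorenstein} if its injective modules
have finite projective dimension, and write $\gordim A$ for the largest of these
dimensions. The next result contains Theorem \ref{thmA}\,\ref{Agor}. By
Proposition \ref{propadjoint}(2), it also covers the two-sided definition of
Gorenstein algebras.

\begin{theorem}\label{thmgor}
Let $A$ be Gorenstein. Then $\gordim A=\findim A$, the algebra $\eps(A)$ is
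Gorenstein, and $\gordim\eps(A)=\max\{\gordim A-2,0\}$.
\end{theorem}

\begin{proof}
If a module $M$ has finite injective dimension $n$, and $I^n$ is the last term
of its minimal injective coresolution, then $\Ext^n_A(I^n,M)\neq0$. So
$n\leq\gordim A$. Thus
\[
\findim A^{\op}\leq\gordim A\leq\findim A,
\]
and Theorem \ref{thmop} forces equality. By Proposition \ref{propadjoint}(1) and
\eqref{eqshift}, each $I'(v)$ has finite projective dimension, so $\eps(A)$ is
Gorenstein. Hence also $\gordim\eps(A)=\findim\eps(A)$, and Theorem \ref{thmfin}
applies.
\end{proof}

\subsection{The dominant dimension}
Recall that $\domdim A$ is the least degree in which the minimal injective
coresolution of $A$ has a non-projective term, or $\infty$ if there is none.
Dually, for a module $M$ let $\delta(M)$ be the least degree in which its
minimal projective resolution has a non-injective term, or $\infty$ if there is
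none. Then, with $\inf\emptyset=\infty$,
\begin{equation}\label{eqdom}
\domdim A^{\op}=\inf\{\delta(I(b))\mid b\in X\setminus fX\}.
\end{equation}
The last nonzero term of a finite minimal projective resolution of positive
length embeds in the radical of the preceding term, so it is not injective.
Hence $\delta(M)\leq\pdim M$ whenever $M$ is not projective.

The remaining part of Theorem \ref{thmA} is \ref{Adom}.

\begin{theorem}\label{thmdom}
If $\domdim A\geq3$, then $\domdim A=\domdim\eps(A)+2$.
\end{theorem}

\begin{proof}
By Proposition \ref{propadjoint}(2) we may prove the dual statement: if
$\domdim A^{\op}\geq3$, then $\domdim A^{\op}=\domdim\eps(A)^{\op}+2$. Put
$Y=fX$ and $G=gX$. For $b\in X\setminus Y$ we have
$\pdim I(b)\geq\delta(I(b))\geq3$. So the terms of degrees $0,1,2$ in the
resolution of $I(b)$ are $P(gb)$, $P(b)$, $P(fgb)$, and they are injective. By
\eqref{eqpi},
\begin{equation}\label{eqstar}
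b\in G\quad\text{and}\quad fgb\in G\qquad\text{for all }b\in X\setminus Y.
\end{equation}

We first compare projective modules. Since $gY=G$, we have $g'Y=fgG$. The map
$fg$ fixes $G\cap Y$, and by \eqref{eqstar} it sends $G\setminus Y$ into
$G\cap Y$. Hence $g'Y=G\cap Y$. By \eqref{eqpi}, the projective
$\eps(A)$-module at a vertex $y\in Y$ is therefore injective if and only if the
projective $A$-module at $y$ is injective.

Next we compare injective modules. Let $b\in X\setminus Y$ and $v=fb$. Then
$b=gv$, because $b\in G$. By Proposition \ref{propadjoint}(1), $T^2$ takes the
pair of $I(b)$ to the pair of $I'(v)$, and the latter is proper since
$\pdim I(b)\geq3$. Every non-projective $I'(v)$ arises in this way from $b=gv$,
because $T$ sends improper pairs to improper pairs.

So the resolution of $I'(v)$ has its terms at the same vertices as the
resolution of $I(b)$ from degree two on, and corresponding terms are injective
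simultaneously. Thus $\delta(I(b))=\delta(I'(v))+2$. Take the infimum and use
\eqref{eqdom} for both algebras.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Corollary \ref{cord}, \eqref{eqd} and \eqref{eqr}, we have
\[
\findim\Lambda\leq\fidim\Lambda\leq2d\leq2r,
\]
and Theorem \ref{thmgor} covers the Gorenstein dimension. Now let $P$ be an
indecomposable projective module which is not injective, and let $n$ be an
integer with $1\leq n\leq\domdim\Lambda$. The start of the minimal injective
coresolution of $P$ gives an exact sequence
\[
0\to P\to I^0\to\cdots\to I^{n-1}\to M\to0
\]
with every $I^j$ projective. As $P\to I^0$ does not split, $\pdim M=n$. Hence
$\domdim\Lambda\leq\findim\Lambda\leq2r$.
\end{proof}

\section{The Structure of the Higher Syzygy Filtered Algebras}\label{sec4}

Each $\eps^k(\Lambda)$ comes from a Kupisch system, so it is either cyclic or a
product of linear Nakayama algebras. By Theorem \ref{thmfin}, it has finite
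global dimension if and only if $\Lambda$ does. Let $d=d(\Lambda)$.

\begin{proof}[Proof of Theorem \ref{thmC}]
In the first case every $\eps^k(\Lambda)$ has infinite global dimension and is
therefore cyclic, so our iterates are those of \cite{Sen19}. We have $d\geq1$,
and $k=d-1$ has the required property.

In the second case $\eps^d(\Lambda)$ is selfinjective of finite global
dimension. It is therefore semisimple, and in particular not cyclic. Let $m$ be
the least integer for which $\eps^m(\Lambda)$ is not cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By \eqref{eqr} and \eqref{eqeps}, the algebra $\eps^m(\Lambda)$ has rank
$r_{m-1}$. So each of its $C$ components has rank at most $r_{m-1}-C+1$. A
linear Nakayama algebra of rank $n$ has global dimension at most $n-1$, since
its quiver has no oriented cycle. Theorem \ref{thmfin} now gives
\[
\gldim\Lambda\leq2m+\gldim\eps^m(\Lambda)\leq2m+r_{m-1}-C.\qedhere
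\]
\end{proof}

\end{document}
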